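\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofclaim}{\par\noindent\emph{Proof of the claim.} }{\hfill$\dashv$\par\vspace{4pt}}

\newcommand{\PT}{\ensuremath{\mathbf{PT}_0}}
\newcommand{\PD}{\ensuremath{\mathbf{PD}}}
\newcommand{\PDv}{\ensuremath{\mathbf{PD}^{\vee}}}
\newcommand{\PID}{\ensuremath{\mathbf{PID}}}
\newcommand{\Inql}{\ensuremath{\mathbf{InqL}}}
\newcommand{\dep}{\mathord{=}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}

\title{The Cost of Expressive Completeness in\\ Propositional Logics of Dependence}
\author{Claude}
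\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang and V\"a\"an\"anen proved that five propositional logics of dependence are expressively complete, by means of normal forms of doubly exponential length. We prove a quantitative form of their theorem. Eliminating the intuitionistic implication from a formula of length $m$ requires length $2^{2^{\Theta(m)}}$ in the worst case. Inquisitive logic and the logic with intuitionistic disjunction translate into propositional dependence logic with a single exponential, and this exponential is necessary. The tensor can be eliminated with a single exponential if repeated subformulas are shared. No complexity-theoretic assumption is used for these bounds.
\end{abstract}

\section{Introduction}

In team semantics, which goes back to Hodges \cite{Hodges} and underlies dependence logic \cite{Vaa}, a formula is evaluated on a set of valuations. Yang and V\"a\"an\"anen \cite{YV} studied five propositional logics with this semantics and showed that each of them defines every nonempty downward closed class of teams. Thus any of the five can be translated into any other. These translations list teams, and so they may produce doubly exponentially long formulas. In this paper we ask when such growth is necessary. We begin by recalling the logics.

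\begin{definition}
The formulas of \PT{} are given by
\[\phi::=p_i\mid\neg p_i\mid\bot\mid\dep(p_{i_1},\dots,p_{i_k},p_j)\mid(\phi\wedge\phi)\mid(\phi\otimes\phi)\mid(\phi\vee\phi)\mid(\phi\to\phi).\]
Let $N$ be a set of $n\geq1$ indices that includes those of the variables under consideration. A \emph{team} on $N$ is a set $X\subseteq2^N$ of valuations. Truth is defined as follows:
\begin{itemize}
\item $X\models p_i$ iff $s(i)=1$ for all $s\in X$, and $X\models\neg p_i$ iff $s(i)=0$ for all $s\in X$;
\item $X\models\bot$ iff $X=\emptyset$;
\item $X\models\dep(p_{i_1},\dots,p_{i_k},p_j)$ iff any two members of $X$ that agree on $i_1,\dots,i_k$ agree on $j$;
\item $X\models\phi\wedge\psi$ iff $X\models\phi$ and $X\models\psi$;
\item $X\models\phi\vee\psi$ iff $X\models\phi$ or $X\models\psi$;
\item $X\models\phi\otimes\psi$ iff $X=Y\cup Z$ for some $Y\models\phi$ and $Z\models\psi$;
\item $X\models\phi\to\psi$ iff every $Y\subseteq X$ that satisfies $\phi$ satisfies $\psi$.
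\end{itemize}
\end{definition}

The connectives $\otimes$, $\vee$ and $\to$ are the \emph{tensor}, the \emph{intuitionistic disjunction} and the \emph{intuitionistic implication}, and $\neg\phi$ abbreviates $\phi\to\bot$. Every formula holds on $\emptyset$, is preserved under subteams (\emph{downward closure}), and depends only on the variables that occur in it. The other four logics are the following fragments of \PT.
\begin{center}
\begin{tabular}{l|l|l}
Logic&Atoms&Connectives\\\hline
\PD&$p_i,\neg p_i,\bot$, dependence atoms&$\wedge,\otimes$\\
\PDv&$p_i,\neg p_i,\bot$&$\wedge,\otimes,\vee$\\
\PID&$p_i,\bot$, dependence atoms&$\wedge,\vee,\to$\\
\Inql&$p_i,\bot$&$\wedge,\vee,\to$
\end{tabular}
\end{center}

\begin{theorem}[\cite{YV}]\label{yv}
Every nonempty downward closed class of teams on $N$ is definable in each of \PT, \PD, \PDv, \PID{} and \Inql.
\end{theorem}

The case of \Inql{} goes back to \cite{CR}, and the case of \PD{} is due to Huuskonen. To refine the theorem we measure the translations that it provides.

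\begin{definition}
The \emph{length} of a formula is its number of symbols, a variable being one symbol. The \emph{cost} of translating $\mathsf L$ into $\mathsf L'$ is the least function $c$ such that every formula of $\mathsf L$ of length at most $m$ is equivalent to a formula of $\mathsf L'$ of length at most $c(m)$.
\end{definition}

Translations into \PT{} are trivial. The logics \PID{} and \Inql{} translate into each other at linear cost (see (\ref{dep}) below), so everything we say about \Inql{} also holds for \PID.

The closest earlier result is due to Hella, Luosto, Sano and Virtema \cite{HLSV}, who showed that dependence atoms require exponential length in \PDv{} and in its modal extension. L\"uck and Vilander \cite{LV} obtained exponential bounds for further atoms, in a language richer than \PDv. H\"aggblom, Hirvonen and V\"a\"an\"anen \cite{HHV}, using the dimension theory of \cite{HLV}, estimated the cost of lowering the arity of atoms. All these lower bounds are singly exponential. Yang \cite{Yang} proved that neither $\vee$ nor $\to$ is uniformly definable in \PD; see also \cite{CB,Barbero}. Such results exclude translations by a fixed template, but do not bound the cost of arbitrary translations. We now state our main results.

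\begin{theorem}\label{main}\
\begin{description}
\item[(i)] Translating \PT{} into \PD{} or into \PDv{} costs $2^{2^{\Theta(m)}}$. The lower bound holds even if the target is the whole implication-free fragment of \PT.
\item[(ii)] Translating \PDv{} into \PD, \Inql{} into \PD, or \Inql{} into \PDv{} costs at least $2^{\Omega(m)}$ and at most $2^{O(m^2)}$.
\item[(iii)] Translating \PD{} into \PDv, or \PDv{} into \Inql, costs $2^{\Theta(m)}$.
\item[(iv)] Translating \PD{} or \PT{} into \Inql{} costs at least $2^{\Omega(m)}$. Every formula of \PT{} of length $m$ is equivalent to a formula of \Inql{} with $2^{O(m)}$ distinct subformulas.
\end{description}
\end{theorem}

\begin{theorem}\label{few}
Let $t\geq1$. Every nonempty downward closed class of teams on $N$ with at most $2^t$ maximal members is defined by a formula of \PD{} of length $2^{O(nt)}$.
\end{theorem}

The principal result is (i). To our knowledge it is the first superexponential succinctness gap between propositional team logics. The parts of Theorem~\ref{main} that follow from known facts, including all of (iii), are collected in Section~\ref{sec:known}. The new upper bounds are proved in Section~\ref{sec:nf} and the new lower bounds in Section~\ref{sec:lower}. Note that (iv) does not determine the cost in terms of length. Proposition~\ref{barrier} explains the obstacle to a better lower bound.

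\section{Dimension and coherence}\label{sec:known}

In this section we record what follows from earlier work. For teams $Y$ on $N$, the proof of Theorem~\ref{yv} in \cite{YV} provides formulas $\Theta_Y$ and (for $Y\neq\emptyset$) $\Xi_Y$ of \PD, of length $O(n2^n)$, such that
\[X\models\Theta_Y\iff X\subseteq Y,\qquad X\models\Xi_Y\iff Y\nsubseteq X.\]
The formula $\Theta_Y$ also belongs to \PDv. We write $\bar s$ for a formula expressing $s\notin X$. In \PDv{} this is $\Theta_{2^N\setminus\{s\}}$, and in \Inql{} it is the negated conjunction of the literals true under $s$. We also use the following equivalences from \cite[Section 2]{YV}, where $p^1=p$ and $p^0=\neg p$:
\begin{equation}\label{dep}
\dep(p_1,\dots,p_k,p)\equiv\bigotimes_{b\in\{0,1\}^k}\Big(\bigwedge_ip_i^{b_i}\wedge(p\vee\neg p)\Big)\equiv\Big(\bigwedge_i(p_i\vee\neg p_i)\Big)\to(p\vee\neg p).
\end{equation}

\begin{lemma}[see \cite{HLSV}]\label{dim}
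A formula of \PDv{} with $t$ occurrences of $\vee$ is equivalent to the intuitionistic disjunction of the at most $2^t$ formulas obtained by keeping one side of each $\vee$. In particular, it has at most $2^t$ maximal satisfying teams.
\end{lemma}
\begin{proof}
Both $\wedge$ and $\otimes$ distribute over $\vee$. A formula of \PDv{} without $\vee$ holds exactly on the subsets of its set of classical models.
\end{proof}

\begin{lemma}[see \cite{CG}]\label{coh}
If a team falsifies a formula of \Inql{} with $a$ occurrences of atoms, then so does a subteam with at most $a$ elements.
\end{lemma}
\begin{proof}
By induction. Atoms and $\wedge$ are immediate, and for $\vee$ we take the union of two subteams. If $X\not\models\phi\to\psi$, take $Y\subseteq X$ satisfying $\phi$ but not $\psi$, and shrink $Y$ by the induction hypothesis for $\psi$. The result still satisfies $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (part 1)]
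A nonempty downward closed class $\cK$ is defined by $\bigvee_{Y\in\cK}\Theta_Y$ and by $\bigwedge_{Y\notin\cK}\Xi_Y$. (An empty conjunction stands for a valid formula.) This gives the upper bounds in (i). If $\cK$ is defined by a formula of \Inql{} of length $m$, then by Lemma~\ref{coh} only the at most $(2^n+1)^m$ conjuncts with $|Y|\leq m$ are needed. Since $\Xi_Y\equiv\bigvee_{s\in Y}\bar s$, this gives the two upper bounds for \Inql{} in (ii).

The upper bounds in (iii) follow from (\ref{dep}) and Lemma~\ref{dim}, because in a $\vee$-free formula of \PDv{} we may replace $\phi\otimes\psi$ by $\neg(\neg\phi\wedge\neg\psi)$.

The atom in (\ref{dep}), with distinct variables, has $2^{2^k}$ maximal teams. So it needs length at least $2^k$ in \PDv, while it has length $O(k)$ in \PD{} and in \Inql. This is the argument of \cite{HLSV}. Finally, $\bigotimes_{i\in N}\dep(p_i)\equiv\bigotimes_{i\in N}(p_i\vee\neg p_i)$ holds on $X$ iff some valuation agrees somewhere with each member of $X$, that is, iff $X\neq2^N$. By Lemma~\ref{coh} this formula needs length at least $2^n$ in \Inql, which gives the remaining lower bounds in (iii) and (iv).
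\end{proof}

The number of maximal teams, called the \emph{upper dimension}, is at most $2^{2^n}$. Hence Lemma~\ref{dim} cannot give a lower bound above $2^n$, and (i) will need a different method.

\section{Shorter normal forms}\label{sec:nf}

\subsection{\PD}

Huuskonen's normal form has one conjunct for each falsifying team. We replace it by a form in which the tensor simulates $\vee$. The idea is that $2t$ members of the team itself can record $t$ binary choices.

\begin{proof}[Proof of Theorem~\ref{few}]
List the maximal members of the class $\cK$, with repetitions if necessary, as $A_b$ for $b\in\{0,1\}^t$. Let $g=(g_{i,c})$, where $1\leq i\leq t$ and $c\in\{0,1\}$, be a sequence of $2t$ distinct valuations. Let $G$ be the set of its members and $G_b=\{g_{i,b_i}:1\leq i\leq t\}$. Define
\[\psi_g:=\bigwedge_b\bigwedge_{s\notin A_b}\Xi_{G_b\cup(\{s\}\setminus G)},\qquad
\phi_g:=\psi_g\otimes\bigotimes_{i=1}^t\big(\Theta_{\{g_{i,0},g_{i,1}\}}\wedge\Xi_{\{g_{i,0},g_{i,1}\}}\big).\]

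\begin{claim}
$X\models\phi_g$ iff $G\nsubseteq X$ or $X\in\cK$.
\end{claim}
\begin{proofclaim}
The maximal teams of the iterated tensor are the sets $G\setminus G_b$. So $X\models\phi_g$ iff $X_b:=X\setminus(G\setminus G_b)$ satisfies $\psi_g$ for some $b$.

If $g_{i,c}\notin X$, choose $b$ with $b_i=c$. Then $X_b$ contains neither $g_{i,0}$ nor $g_{i,1}$. It therefore includes no $G_{b'}$ and satisfies $\psi_g$.

If $G\subseteq X$, then $X_b$ includes $G_{b'}$ only for $b'=b$, and it includes $G_b\cup(\{s\}\setminus G)$ iff $s\in X$. Hence $X_b\models\psi_g$ iff $X\subseteq A_b$.
\end{proofclaim}

It follows that $\cK$ is defined by
\[\bigwedge_g\phi_g\ \wedge\bigwedge_{Y\notin\cK,\ |Y|<2t}\Xi_Y.\]
There are $2^{O(nt)}$ conjuncts, each of length $2^{O(n+t)}$.
\end{proof}

Together with Lemma~\ref{dim}, this proves the remaining upper bound in Theorem~\ref{main}(ii).

\subsection{\Inql{} and \PID}

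An implication can pass to a subteam, but it cannot then refer to the complement of that subteam, as the tensor does. We avoid complements by counting splittings through M\"obius inversion, as in the computation of the covering product by Bj\"orklund, Husfeldt, Kaski and Koivisto \cite{BHKK}. Boolean negation is available once the cardinality of the team is fixed, much as for slice functions in circuit complexity.

\begin{proof}[Proof of Theorem~\ref{main} (part 2)]
We prove the upper bound in (iv). Put $\nu=2^n$. We first define formulas $\alpha_j^U$ of \Inql{} expressing $|X\cap U|\leq j$. Let $\alpha_j^U=\neg\bot$ if $j\geq|U|$, and $\alpha_0^{\{s\}}=\bar s$. Otherwise split $U$ into fixed halves $U_0,U_1$ and let $\alpha_j^U=\bigvee_{i=0}^j(\alpha_i^{U_0}\wedge\alpha_{j-i}^{U_1})$. Write $\alpha_j$ when $U=2^N$. The formulas $\alpha_0,\dots,\alpha_\nu$ have $\nu^{O(1)}$ distinct subformulas and length $2^{O(n^2)}$.

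Let $1\leq j\leq\nu$. A formula \emph{represents} a Boolean function $f$ of teams \emph{at level $j$} if it holds on all teams of size less than $j$, and holds on a team $X$ of size $j$ iff $f(X)=1$. The semantics gives the following rules.
\begin{description}
\item[(a)] For any $\psi$, the formula $\psi\vee\alpha_{j-1}$ represents the truth value of $\psi$ at level $j$. This covers the constants and the conditions $s\notin X$.
\item[(b)] If $\psi$ and $\psi'$ represent $f$ and $f'$ at level $j$, then $\psi\wedge\psi'$ represents $ff'$ and $\psi\to\alpha_{j-1}$ represents $1-f$.
\item[(c)] If $\psi$ represents $f$ at level $j-1$, then $(\bar s\to\psi)\vee\alpha_{j-1}$ represents at level $j$ a function that equals $f(X\setminus\{s\})$ whenever $s\in X$. (For $j=1$ the constant $f(\emptyset)$ is such a function.)
\item[(d)] If $\psi_j$ represents membership in a nonempty downward closed class at level $j$ for every $j$, then $\bigwedge_j(\alpha_j\to\psi_j)$ defines that class.
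\end{description}
By (a) and (b), a Boolean circuit can be simulated at a given level with $O(1)$ new subformulas per gate. We represent an integer-valued function by representing, at every level, the $2\nu$ binary digits of its residue modulo $4^\nu$.

Let $Z_s^{\pm}f(X)$ be $f(X)\pm f(X\setminus\{s\})$ if $s\in X$, and $f(X)$ otherwise. By (a)--(c), applying $Z_s^\pm$ to a represented function, or multiplying two such functions, takes $\nu^{O(1)}$ new subformulas. The composition of all the $Z_s^+$ is the operator $Zf(X)=\sum_{Y\subseteq X}f(Y)$, and the composition of all the $Z_s^-$ is its inverse.

Now let $f$ and $f'$ be the truth values of formulas $\phi$ and $\phi'$ of \Inql. Let $c(X)$ be the number of pairs $(Y,Y')$ with $Y\cup Y'=X$, $Y\models\phi$ and $Y'\models\phi'$. Then $Zc=Zf\cdot Zf'$ and $0\leq c<4^\nu$. So we can represent $c=Z^{-1}(Zf\cdot Zf')$ and the condition $c\neq0$. By (d) we obtain a formula of \Inql{} equivalent to $\phi\otimes\phi'$, with $\nu^{O(1)}$ new subformulas. Removing dependence atoms by (\ref{dep}), and then tensors from the inside out, gives $m2^{O(n)}$ subformulas in total.
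\end{proof}

The same rules show that a lower bound on length beyond $2^{m^{O(1)}}$ in (iv) would imply, in particular, that PSPACE is not contained in nonuniform $\mathrm{NC}^1$.

\begin{proposition}\label{barrier}
If every language in {\rm PSPACE} has Boolean formulas of quasipolynomial size, then translating \PT{} into \Inql{} costs $2^{m^{O(1)}}$.
\end{proposition}
\begin{proof}
When $X$ is given by $\nu$ bits, $X\models\phi$ is decidable in polynomial space by recursion on $\phi$. Fixing $\phi$, the assumption gives a Boolean formula of size $2^{m^{O(1)}}$ in the conditions $s\notin X$. Rules (a) and (b) translate it at each level, adding $2^{O(n^2)}$ symbols per node and duplicating nothing. Now apply (d).
\end{proof}

\section{Lower bounds}\label{sec:lower}

If a translation contains variables that do not occur in the original formula, we consider only valuations that make these variables false.

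\subsection{\PDv{} and \Inql}

The next proposition completes the proof of Theorem~\ref{main}(ii). It uses the usual rectangle bound for set disjointness from communication complexity.

\begin{proposition}
A formula of \PD{} equivalent to $p_1\vee\dots\vee p_n$ has at least $(1-o(1))(3/\sqrt8)^n$ occurrences of dependence atoms.
\end{proposition}
\begin{proof}
Let $U_\phi=\{s:\{s\}\models\phi\}$. Call $(s,t)\in U_\phi^2$ a \emph{conflict} of $\phi$ if $\{s,t\}\not\models\phi$. Literals and $\bot$ have no conflicts. The conflicts of $\phi\wedge\psi$ are the conflicts of $\phi$ or of $\psi$ that lie in $(U_\phi\cap U_\psi)^2$. A pair with one member in $U_\phi$ and the other in $U_\psi$ satisfies $\phi\otimes\psi$. So the conflicts of $\phi\otimes\psi$ are those of $\phi$ in $(U_\phi\setminus U_\psi)^2$ together with those of $\psi$ in $(U_\psi\setminus U_\phi)^2$.

By induction, the conflicts of a formula of \PD{} form a union of sets $R$, one for each occurrence of a dependence atom, where $R$ consists of the conflicts of that atom in some set $U^2$. Grouping $U$ by the values of the variables of the atom, we get $R=\bigcup_jA_j\times B_j$, where the $A_j$ are pairwise disjoint and so are the $B_j$.

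Identify valuations with subsets of $\{1,\dots,n\}$. The conflicts of $p_1\vee\dots\vee p_n$ are the $3^n-2^{n+1}+1$ pairs of disjoint nonempty sets. If $R$ consists of such pairs, then $\bigcup A_j$ and $\bigcup B_j$ are disjoint, whence $|A_j||B_j|\leq2^n$. Therefore
\[|R|\leq2^{n/2}\sum_j\sqrt{|A_j||B_j|}\leq2^{n/2}\sum_j\frac{|A_j|+|B_j|}2\leq(\sqrt8)^n.\qedhere\]
\end{proof}

\subsection{\PT}

It remains to prove the lower bound in (i). Our hard property says that a team includes no word of a certain code. Properties of this kind have been known to be hard for monotone circuits since Andreev \cite{Andreev} and Alon and Boppana \cite{AB}. Those bounds do not apply here, because the tensor adds nondeterminism. For example, suppose that valuations encode clauses, and let $Y_z$ and $Y_{\neg z}$ be the sets of clauses containing $z$ and $\neg z$. Then $\bigotimes_z(\Theta_{Y_z}\vee\Theta_{Y_{\neg z}})$ defines satisfiability. We need a bound that survives the tensor, and we state it for a slightly more general kind of formula.

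\begin{definition}
An \emph{atom over} a finite set $W$ is a downward closed, possibly empty, family $\mathcal A$ of subsets of $W$ such that every set outside $\mathcal A$ has a subset of size at most two outside $\mathcal A$. We let $X\models\mathcal A$ iff $X\in\mathcal A$. A \emph{scheme} is a formula built from such atoms by $\wedge$, $\vee$ and $\otimes$. Its \emph{size} is the number of nodes of its syntax tree.
\end{definition}

From now on $h$ is sufficiently large, and
\[\gamma=2^{-10},\qquad k=2^h,\qquad d=(1-\gamma)k,\qquad\kappa=13h/\gamma,\qquad q=2^\kappa=k^{13/\gamma}.\]
Let $F=\mathbb F_2[\zeta]/(P)$ be the field with $q$ elements, where $P$ is irreducible of degree $\kappa$. Let $I\subseteq F$ consist of the $k$ polynomials of degree less than $h$, and let $H$ consist of the $\gamma k$ polynomials $\zeta^h+f$ with $\deg f<h-10$. Define
\[C=\Big\{y\in F^I:\ \sum_{i\in I}\frac{y_i}{i+j}=0\text{ for all }j\in H\Big\}.\]
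The coefficients form a Cauchy matrix, and all square submatrices of such a matrix are nonsingular. Hence
\begin{equation}\label{mds}
\text{for every $D\subseteq I$ with $|D|=d$, the projection $C\to F^D$ is a bijection.}
\end{equation}
Let $W=I\times F$. We call $X\subseteq W$ \emph{free} if it does not include the graph $\{(i,y_i):i\in I\}$ of any $y\in C$.

\begin{lemma}\label{short}
There are a formula $\chi$ of \PT{} of length $O(h)$, a team $E$ of size $O(h)$, and an identification of $W$ with a team disjoint from $E$, such that for all $X\subseteq W$ we have $E\cup X\models\chi$ iff $X$ is free.
\end{lemma}

\begin{theorem}\label{scheme}
Every scheme over $W$ that holds exactly on the free sets has size at least $\frac16e^{k/256}$.
\end{theorem}

We first derive the main theorem from these two statements.

\begin{proof}[Proof of Theorem~\ref{main} (concluded)]
Let $\psi\equiv\chi$ be implication-free, with $S$ nodes. For each subformula $\phi$ and each $E'\subseteq E$ we define a scheme $\phi^{E'}$ over $W$ that holds on $X$ iff $E'\cup X\models\phi$. If $\phi$ is a literal, $\bot$ or a dependence atom, this condition is an atom over $W$. The construction commutes with $\wedge$ and $\vee$, and
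\[(\phi_1\otimes\phi_2)^{E'}:=\bigvee_{E_1\subseteq E'}\big(\phi_1^{E_1}\otimes\phi_2^{E'\setminus E_1}\big).\]
A leaf of $\psi^E$ is determined by a leaf of $\psi$ together with, for each member of $E$, the last node on the path to that leaf whose superscript contains the member. So $\psi^E$ has size at most $2S^{|E|+1}$. Theorem~\ref{scheme} gives $S\geq2^{\Omega(2^h/h)}=2^{2^{\Omega(h)}}$, whereas $\chi$ has length $O(h)$.
\end{proof}

In the next proof we encode Boolean quantifiers by deleting valuations. This device is familiar from hardness proofs for model checking; see \cite{GC}.

\begin{proof}[Proof of Lemma~\ref{short}]
We consider prenex sentences with a matrix in negation normal form. All their quantifiers range over bits, except for one quantifier $\forall(i',y')\in Y$, which binds the $h+\kappa$ bits of an element of a given set $Y\subseteq W$.

\begin{claim}\label{qbf}
There is such a sentence $\Phi$ of length $O(h)$ which, when $Y$ is the graph of $y\in F^I$, is true iff $y\in C$.
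\end{claim}
\begin{proofclaim}
Let $\mu\cdot a$ denote the inner product of coefficient vectors over $\mathbb F_2$. Consider
\begin{multline*}
\forall j\in H\ \forall\mu\in F\ \exists c_1\forall i_1\cdots\exists c_h\forall i_h\ \forall(i',y')\in Y\\
\big[\,i'\neq i\ \text{ or }\ \exists a\in F\,(a(i+j)=y'\text{ and }\mu\cdot a=z_h)\,\big],
\end{multline*}
where $i\in I$ has the bits $i_1,\dots,i_h$, and $z_0=0$, $z_t=c_t+i_tz_{t-1}$ in $\mathbb F_2$. By backward induction on $t$, the part following $\forall i_t$ is true iff $z_t$ is the sum of the bits $\mu\cdot(y_l/(l+j))$ over all $l\in I$ beginning with $i_1,\dots,i_t$. So the sentence says that the sum over all of $I$ vanishes for every $j$ and $\mu$, that is, $y\in C$.

Apart from the equation $a(i+j)=y'$, the conditions in the brackets have circuits of size $O(h)$. The equation says that $a(i+j)+fP+y'=0$ in $\mathbb F_2[\zeta]$ for some $f$ of degree less than $\kappa$. Let $\lambda=\lceil\log_2(2\kappa)\rceil$. A polynomial of degree less than $2\kappa$ is zero iff it vanishes at all $\xi\in\mathbb F_{2^\lambda}$. So we quantify existentially over $f$ and universally over $\xi$.

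Cut each of the five polynomials $a$, $i+j$, $f$, $P$, $y'$ into $O(\kappa/\lambda)$ blocks of $\lambda$ coefficients. Quantify existentially over the values that Horner's rule at $\xi$ yields after each block, which takes $O(\kappa)$ bits, and then universally over a block. A multiplexer of size $O(\kappa)$ selects this block and the two adjacent values. Circuits of size $\lambda^{O(1)}$ check this step of Horner's rule and the equation between the five final values.

Moving the quantifiers to the front leaves a circuit of size $O(h)$. We turn it into a formula of length $O(h)$ by adding an innermost existential variable for each gate.
\end{proofclaim}

We use propositional variables $p_0,\dots,p_{h+\kappa}$, and two variables $r_{z,0},r_{z,1}$ for each variable $z$ bound by a bit quantifier of $\Phi$. An element of $W$ is identified with the valuation in which $p_0$ is true, $p_1,\dots,p_h$ spell its first coordinate, the remaining $p_t$ spell its second coordinate, and all $r_{z,c}$ are false. The team $E$ consists of the valuations $s_{z,c}$ that make only $r_{z,c}$ true.

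Translate the literal $z=c$ as $\neg r_{z,c}$, and the literal saying that bit $t$ of $(i',y')$ is $c$ as $\neg p_0\otimes p_t^c$. Translate the connectives of the matrix as $\wedge$ and $\vee$, and put
\begin{gather*}
(\exists z\,\Psi)^*=\Psi^*\otimes(r_{z,0}\vee r_{z,1}),\qquad(\forall z\,\Psi)^*=(\neg r_{z,0}\vee\neg r_{z,1})\to\Psi^*,\\
(\forall(i',y')\in Y\ \Psi)^*=\Big(\neg p_0\otimes\bigwedge_{t=1}^{h+\kappa}\dep(p_t)\Big)\to\Psi^*.
\end{gather*}
Starting from $E\cup Y$ with $Y\neq\emptyset$, encode the choice $z=c$ by deleting $s_{z,c}$, and the choice of an element of $Y$ by deleting all other elements of $Y$. On the resulting teams the literals have their intended values. By downward closure, each quantifier clause holds iff $\Psi^*$ holds on some, respectively all, of the teams that encode the next choice. Hence $E\cup Y\models\Phi^*$ iff $\Phi$ is true of $Y$. Finally, let
\[\chi:=\Phi^*\to\Big(\bigvee_{z,c}\neg r_{z,c}\vee\big(\neg p_0\otimes\dep(p_1)\otimes\dots\otimes\dep(p_h)\big)\Big).\]
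A subteam of $E\cup X$ falsifies the consequent iff it includes $E$ and meets $\{i\}\times F$ for every $i\in I$. By downward closure of $\Phi^*$, it follows that $E\cup X\not\models\chi$ iff $E\cup Y\models\Phi^*$ for some graph $Y\subseteq X$. Claim~\ref{qbf} completes the proof.
\end{proof}

We now turn to Theorem~\ref{scheme}. A sparse random set $X$ is almost always free. Nevertheless, we will define a signed weight of total mass close to one that imitates a codeword inside $X$. We send this weight down the scheme, in the manner of a Karchmer--Wigderson game \cite{KW}, and show that each node absorbs exponentially little of it. The weight is a truncated expansion of a planted distribution, an idea taken from pseudo-calibration \cite{BHKKMP} and the pseudo-measures of \cite{dRPR}.

The new difficulty is a tensor that splits $X$ into two large parts. It is handled by the following lemma, whose proof we postpone. Put
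\[\varepsilon=1/64,\qquad\theta=4^{-1/\gamma},\qquad M=k^{12},\qquad\delta=2^{-k^8}.\]
A \emph{sample} is an array $x=(x_{i,t})_{i\in I,\,1\leq t\leq M}$ of elements of $F$. Probabilities and expectations refer to a uniformly random sample. Distributions on a finite set $\Omega$ are regarded as real functions, and $\|f\|_1=\sum|f|$. For functions $f^i$ on $\Omega$, the product $\prod_{i\in J}f^i$ is the function $\omega\mapsto\prod_{i\in J}f^i(\omega_i)$ on $\Omega^J$.

\begin{lemma}\label{decomp}
Let $\Omega=F\times L$, where $1\leq|L|\leq2^k$, and let $\cE$ be a set of samples. For $x\in\cE$ and $i\in I$, let $v^i=v_x^i$ be a distribution on $\Omega$ whose marginal on $F$ is the empirical distribution of $x_{i,1},\dots,x_{i,M}$. Then $\cE$ can be partitioned into a set of probability less than $\delta$ and nonempty classes $\cC$ with the following property. For each $\cC$ there are distributions $u^i$ $(i\in I)$ on $\Omega$, with uniform marginals on $F$, such that
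\begin{equation}\label{decay}
\Big\|\,\E\Big[\prod_{i\in J}(v^i-u^i)\,\Big|\,\cC\Big]\Big\|_1\leq\theta^{|J|}\qquad\text{for all }J\subseteq I.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{scheme}]
Let $\phi$ be a scheme of size $S$ that holds exactly on the free sets. We may assume $S\leq2^k$. We write $\phi_w$ for the subscheme at a node $w$.

\medskip\noindent\emph{Weights.}
A \emph{configuration} over a set $L$ of labels is a tuple $\omega=(y_i,\ell_i)_{i\in I}\in(F\times L)^I$ with $y\in C$. For a real function $\tau$ on $(F\times L)^I$ and a set $A$ of configurations, put
\[\tau[A]=q^{k-d}\sum_{\omega\in A}\tau(\omega).\]
Let $\|\tau\|$ be $|\tau|[A]$ for the set $A$ of all configurations. Suppose that $|D|=d$, that $\sigma$ is a function on $(F\times L)^D$, and that $\sum_\ell|f^i(a,\ell)|\leq B/q$ for all $a\in F$ and $i\notin D$. Then (\ref{mds}) gives
\begin{equation}\label{norm}
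\Big\|\sigma\prod_{i\notin D}f^i\Big\|\leq B^{\gamma k}\|\sigma\|_1.
\end{equation}
For tuples $v=(v^i)$ and $u=(u^i)$ of distributions on $F\times L$, define the truncated product
\[T(v,u)=\sum_{J\subseteq I,\ |J|\leq d}\ \prod_{i\in J}(v^i-u^i)\prod_{i\notin J}u^i.\]
If the $u^i$ have uniform marginals on $F$, then (\ref{norm}), applied with $D\supseteq J$ and $B=1$, gives
\begin{equation}\label{crude}
\|T(v,u)\|\leq\sum_J2^{|J|}=3^k.
\end{equation}
When labels are \emph{merged}, we add the corresponding values of a function. This operation commutes with $T$ and does not increase $\|\cdot\|_1$.

\medskip\noindent\emph{Following a sample.}
A sample $x$ determines the set $X=\{(i,x_{i,t}):i\in I,\ t\leq M\}$. If $X$ is free, we fix a witness of $X\models\phi$. It consists of a set of \emph{active} nodes and of sets $X_w\models\phi_w$ for these nodes. The root is active and carries $X$. An active $\wedge$ passes its set to both children, an active $\vee$ passes its set to one child, and an active $\otimes$ partitions its set between its two children. The children that receive a set are active.

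An active node $w$ is \emph{heavy} if $(i,x_{i,t})\in X_w$ for at least $(1-\varepsilon)kM$ pairs $(i,t)$. A tensor has at most one heavy child. A heavy node without a heavy child is \emph{terminal}; it is a leaf or a tensor. Let $\cE_w$ be the set of samples for which $X$ is free and $w$ is terminal.

Let $L_w$ be the set of nodes on the path from the root to $w$, endpoints included. If $w$ is active, label each element of $X$ with the last node in $L_w$ whose set contains it. Let $v_{x,w}^i$ be the empirical distribution on $F\times L_w$ of the labelled entries $x_{i,1},\dots,x_{i,M}$. Let $\iota_w^i$ be the uniform distribution on $F\times\{w\}$, and put
\[\pi_{x,w}=T(v_{x,w},\iota_w).\]
If $w'$ is an active child of $w$, then merging the label $w'$ into $w$ turns $\pi_{x,w'}$ into $\pi_{x,w}$.

For a configuration $\omega$, let $Y_w(\omega)=\{(i,y_i):\ell_i=w\}$. We define sets $A_w$ of configurations over $L_w$, which do not depend on $x$. At the root we take all configurations. For a child $w'$ of $w$, we put $\omega\in A_{w'}$ iff
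\begin{itemize}
\item replacing the label $w'$ by $w$ turns $\omega$ into a member of $A_w$;
\item $Y_{w'}(\omega)\not\models\phi_{w'}$;
\item if $w'$ is the second child of a conjunction, then $Y_{w'}(\omega)$ satisfies the first conjunct.
\end{itemize}
The graph of a codeword is not free. So $Y_w(\omega)\not\models\phi_w$ for all $w$ and all $\omega\in A_w$, including at the root.

\begin{claim}\label{flow}
$\sum_w\E\big[1_{\cE_w}\,\pi_{x,w}[A_w]\big]\geq1/2$.
\end{claim}
\begin{proofclaim}
Fix $x$ with $X$ free, and a heavy node $w$ that is not terminal. We show that $\pi_{x,w}[A_w]$ is the sum of $\pi_{x,w'}[A_{w'}]$ over the heavy children $w'$ of $w$.

If $w$ is $\wedge$ or $\vee$, then $\pi_{x,w'}$ is $\pi_{x,w}$ with the label $w$ renamed $w'$. For $\wedge$, both children are heavy, and $A_w$ is partitioned according to the first false conjunct. For $\vee$, exactly one child is heavy, and both disjuncts are false throughout $A_w$.

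Let $w$ be a tensor with heavy child $w'$ and other child $w''$. Suppose that $\pi_{x,w'}(\omega)\neq0$ and that $\omega$ merges into $A_w$. If $\ell_i=w$, then $\iota_{w'}^i(\omega_i)=0$, so $v_{x,w'}^i(\omega_i)\neq0$, and hence $(i,y_i)\in X_w\setminus X_{w'}=X_{w''}$. Thus $Y_w(\omega)\models\phi_{w''}$. Since $Y_{w'}(\omega)\cup Y_w(\omega)\not\models\phi_w$, we get $Y_{w'}(\omega)\not\models\phi_{w'}$, that is, $\omega\in A_{w'}$. So $\pi_{x,w'}[A_{w'}]=\pi_{x,w}[A_w]$.

It follows that the sum in the claim equals $\E[1_{X\text{ free}}\,\pi_{x,o}[A_o]]$, where $o$ is the root. There is only one label at the root, so the definition of $\pi_{x,o}$ makes sense for every sample. The $v_{x,o}^i$ are independent with means $\iota_o^i$. Hence $\E\,\pi_{x,o}$ is the constant $q^{-k}$, and $\E\,\pi_{x,o}[A_o]=1$. The probability that $X$ is not free is at most $q^d(M/q)^k=k^{-k}$. By (\ref{crude}), such samples contribute at most $(3/k)^k\leq1/2$ in absolute value.
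\end{proofclaim}

\begin{claim}\label{absorb}
For every node $w$ we have $\big|\E\big[1_{\cE_w}\,\pi_{x,w}[A_w]\big]\big|\leq3e^{-k/256}$.
\end{claim}
\begin{proofclaim}
We may assume that $w$ is a leaf or a tensor. Let $x\in\cE_w$. If $w$ is a leaf, let $v^i=v_{x,w}^i$. If $w$ is a tensor with children $w_1,w_2$, let $v^i$ be the refinement of $v_{x,w}^i$ in which the elements of $X_{w_c}$ have the label $w_c$ in place of $w$, for $c=1,2$. A bar denotes merging $w_1$ and $w_2$ back into $w$; for a leaf it does nothing. Thus $\bar v=v_{x,w}$.

Apply Lemma~\ref{decomp} to $\cE_w$ and $v$. By (\ref{crude}), the exceptional set contributes at most $3^k\delta\leq2^{-k}$. Fix a class $\cC$ with its distributions $u^i$. It suffices to show that
\begin{equation}\label{goal}
\big|\E\big[\pi_{x,w}[A_w]\mid\cC\big]\big|\leq2\cdot2^{-k}+2e^{-k/256}.
\end{equation}

\emph{Step 1: replacing $\iota_w$ by $\bar u$.} Put $a^i=\bar v^i-\bar u^i$ and $b^i=\bar u^i-\iota_w^i$. Let $\varepsilon_i$ be the mass that $\bar u^i$ gives to labels other than $w$. Since the marginals on $F$ are uniform, $\|b^i\|_1=2\varepsilon_i$ and $\sum_\ell|b^i(z,\ell)|\leq2/q$ for all $z\in F$. Since $w$ is heavy, (\ref{decay}) for singletons gives $\sum_i\varepsilon_i\leq(\varepsilon+\theta)k$. Expanding both truncated products, we get
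\[T(\bar v,\bar u)-T(\bar v,\iota_w)=\sum_{\substack{J\cap K=\emptyset\\|J|\leq d<|J|+|K|}}\ \prod_{i\in J}a^i\prod_{i\in K}b^i\prod_{i\notin J\cup K}\iota_w^i.\]
For each term choose $D$ of size $d$ with $J\subseteq D\subseteq J\cup K$. By (\ref{decay}), (\ref{norm}) and the inequality of arithmetic and geometric means, the expectation of the term over $\cC$ has norm at most
\[2^{\gamma k}\prod_{i\in D}(\theta+2\varepsilon_i)\leq2^{\gamma k}\Big(\frac{(3\theta+2\varepsilon)k}d\Big)^d\leq2^{\gamma k}16^{-d}.\]
There are at most $3^k$ terms, and $3^k2^{\gamma k}16^{-d}\leq2^{-k}$. So, up to an error of $2^{-k}$, the expectation in (\ref{goal}) equals $\tau[A]$. Here $A$ is the set of refined configurations that merge into $A_w$, and
\[\tau=\E[T(v,u)\mid\cC]=\sum_{|J|\leq d}\tau_J,\qquad\tau_J=\E\Big[\prod_{i\in J}(v^i-u^i)\,\Big|\,\cC\Big]\prod_{i\notin J}u^i.\]
By (\ref{decay}) and (\ref{norm}), $\|\tau_J\|\leq\theta^{|J|}$ for $|J|\leq d$.

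\emph{Step 2: configurations with a small obstruction.} Call $R\subseteq I$ an \emph{obstruction} for $\omega$ if $\prod_{i\in R}v_x^i(\omega_i)=0$ for all $x\in\cC$. Every $\omega\in A$ has one. If $w$ is a leaf, some subset of $Y_w(\omega)$ of size at most two falsifies $\phi_w$. This subset is never included in $X_w$, so its indices form an obstruction. If $w$ is a tensor, then $Y_{w_c}(\omega)\not\models\phi_{w_c}$ for some $c$. This set is never included in $X_{w_c}$, so $\{i:\ell_i=w_c\}$ is an obstruction.

Let $A'$ consist of those $\omega\in A$ that have an obstruction $R$ with $|R|\leq d-\gamma k$. For such an $R$, every $J$ with $|J\setminus R|\leq\gamma k$ has $|J|\leq d$. Summing first over $J\cap R$, we see that the sum of these $\tau_J$ is the expectation of a multiple of $\prod_{i\in R}v^i$. It therefore vanishes at $\omega$. Hence $|\tau(\omega)|\leq\sum_{\gamma k<|J|\leq d}|\tau_J(\omega)|$ on $A'$, and
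\[|\tau|[A']\leq2^k\theta^{\gamma k}=2^{-k}.\]

\emph{Step 3: the other configurations.} If $\omega\in A\setminus A'$, then $w$ is a tensor and, for some $c\in\{1,2\}$, fewer than $2\gamma k$ labels of $\omega$ differ from $w_c$. Fix $c$, and let $A^{(c)}$ be the set of configurations with this property. Let $\beta_i$ be the mass that $u^i$ gives to labels other than $w_c$. Since $w_c$ is not heavy, $\sum_i\beta_i\geq(\varepsilon-\theta)k$.

Given $J$ with $|J|\leq d$, choose $D\supseteq J$ of size $d$. The indicator of $A^{(c)}$ is at most $2^{2\gamma k-|\{i\in D\setminus J\,:\,\ell_i\neq w_c\}|}$. Multiplying $\tau_J$ by this function and applying (\ref{decay}) and (\ref{norm}), we obtain
\[|\tau_J|[A^{(c)}]\leq2^{2\gamma k}\theta^{|J|}\prod_{i\in D\setminus J}\Big(1-\frac{\beta_i}2\Big)\leq2^{3\gamma k}(2\theta)^{|J|}e^{-(\varepsilon-\theta)k/2}.\]
The second inequality holds because each of the $|J|+\gamma k$ omitted factors is at least $1/2$. The sum over $J$ is at most
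\[2^{3\gamma k}(1+2\theta)^ke^{-(\varepsilon-\theta)k/2}\leq e^{(3\gamma+3\theta-\varepsilon/2)k}\leq e^{-k/256}.\]
Adding the bounds for $c=1,2$ to those of Steps 1 and 2 gives (\ref{goal}).
\end{proofclaim}

Claims~\ref{flow} and~\ref{absorb} yield $1/2\leq3Se^{-k/256}$, which proves the theorem.
\end{proof}

Only Lemma~\ref{decomp} remains. The first half of its proof is a regularity argument by multiplicative weights, in the spirit of \cite{TTV,AHK}, and controls one factor $v^i-u^i$ at a time. The second half shows by sampling that this controls all products.

\begin{proof}[Proof of Lemma~\ref{decomp}]
Note that $|\Omega|\leq4^k$. Put $\eta=\theta/12$ and $\langle f,g\rangle=\sum_\omega f(\omega)g(\omega)$. For a tuple $u$ of strictly positive distributions on $\Omega$, let
\[\Lambda(x,u)=\sum_{i\in I}\langle v_x^i,-\ln u^i\rangle\geq0.\]
Let $\mathcal R$ be the part of $\cE$ not yet assigned to a class. If $\Pr(\mathcal R)<\delta$, we stop. Otherwise take the largest integer $t\geq0$ such that, for some $u$, the set
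\[\cC=\{x\in\mathcal R:\Lambda(x,u)\leq2k^2-t\eta^2/2\}\]
has probability at least $\delta^{t+1}$. The uniform distributions show that $t=0$ qualifies, and $t\leq4k^2/\eta^2$ since $\Lambda\geq0$. In particular $\Pr(\cC)\geq2^{-k^{11}}$. We take $\cC$ as the next class, and verify (\ref{decay}) for it.

\begin{claim}\label{weak}
The $u^i$ can be modified to have uniform marginals on $F$, in such a way that for all $i\in I$ and $f:\Omega\to\mathbb R$,
\[\Pr\big[\,|\langle v^i-u^i,f\rangle|>\tfrac\theta4\|f\|_\infty\ \big|\ \cC\,\big]\leq2\delta.\]
\end{claim}
\begin{proofclaim}
Let $\|f\|_\infty\leq1$ and $Z=\langle u^i,e^{\eta f}\rangle$. By Hoeffding's lemma, $\ln Z\leq\eta\langle u^i,f\rangle+\eta^2/2$. So replacing $u^i$ by $u^ie^{\eta f}/Z$ decreases $\Lambda(x,u)$ by at least $\eta^2/2$ whenever $\langle v_x^i-u^i,f\rangle>\eta$. By the maximality of $t$,
\begin{equation}\label{reg}
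\Pr[\,\langle v^i-u^i,f\rangle>\eta\mid\cC\,]<\delta.
\end{equation}
Now let $f$ depend only on the coordinate in $F$. By Hoeffding's inequality, the uniform mean of $f$ exceeds its mean over $x_{i,1},\dots,x_{i,M}$ by more than $\eta$ with probability at most $e^{-\eta^2M/2}<\Pr(\cC)/2$. Some $x\in\cC$ avoids both this event and the event in (\ref{reg}). So the uniform mean of $f$ is at most $\langle u^i,f\rangle+2\eta$.

As $f$ was arbitrary, the marginal of $u^i$ on $F$ is within $2\eta$ of the uniform distribution in $\|\cdot\|_1$. Make this marginal uniform, keeping the conditional distributions of the labels. This moves $u^i$ by at most $2\eta$. The claim follows from (\ref{reg}) for $f$ and $-f$, since $3\eta=\theta/4$.
\end{proofclaim}

From now on $u^i$ denotes the modified distribution. The case $J=\emptyset$ of (\ref{decay}) is trivial. Fix $J\neq\emptyset$ and $g:\Omega^J\to[-1,1]$. Extend $g$ multilinearly, so that each argument may be a real function on $\Omega$, a point being identified with its indicator.

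Put $r=k^5$. A \emph{test} is a function on $\Omega$ obtained from $g$ by leaving one argument free and putting in every other argument $j$ either a point or $\hat v-u^j$, where $\hat v$ is the empirical distribution of some $r$ points. The set of tests does not depend on $x$, and it has at most $k(2|\Omega|^r)^k\leq2^{3k^7}$ members.

\begin{claim}\label{strong}
Let $\rho=\theta/2$. If $x\in\cC$ satisfies $|\langle v^i-u^i,f\rangle|\leq\frac\rho2\|f\|_\infty$ for all $i\in J$ and all tests $f$, then $|g((v^i-u^i)_{i\in J})|\leq\rho^{|J|}$.
\end{claim}
\begin{proofclaim}
Extend $g$ to an array on $(\Omega\cup\{*\})^J$ by reading $*$ in argument $i$ as $(v^i-u^i)/\rho$. Let $Q$ be the largest absolute value of an entry. It suffices to show $Q\leq1$. Suppose $Q>1$. Then $Q$ is attained at some $z$ with $z_i=*$ for some $i$.

For each $j\neq i$ in turn, change the reading of $*$ in argument $j$ to $(\hat v^j-u^j)/\rho$, where $\hat v^j$ is the empirical distribution of $r$ independent draws from $v^j$. Let $Q'$ be the maximum of the current array in absolute value. Each affected entry changes by $\langle\hat v^j-v^j,f\rangle/\rho$, where $f$ is a line of the current array restricted to $\Omega$, so that $\|f\|_\infty\leq Q'$. By Hoeffding's inequality, the change exceeds $Q'/(5k)$ in absolute value with probability at most $2e^{-\rho^2k^3/50}$. There are at most $5^{k^2}$ entries, so we can choose $\hat v^j$ for which no change exceeds $Q'/(5k)$.

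In total, each entry changes by at most $((1+\frac1{5k})^k-1)Q<Q/4$. Thus the final entry at $z$ exceeds $3Q/4$ in absolute value. It equals $\langle v^i-u^i,f\rangle/\rho$, where $f$ is the line of the final array through $z$ in direction $i$, restricted to $\Omega$. This $f$ is a scalar multiple of a test, and $\|f\|_\infty\leq5Q/4$. By assumption, the entry is then at most $5Q/8$ in absolute value, a contradiction.
\end{proofclaim}

By Claim~\ref{weak}, the assumption of Claim~\ref{strong} fails with conditional probability at most $2\delta k2^{3k^7}$. Moreover $|g((v^i-u^i)_{i\in J})|\leq2^k$ always holds. Therefore
\[\E\big[g((v^i-u^i)_{i\in J})\mid\cC\big]\leq(\theta/2)^{|J|}+k2^{k+1+3k^7-k^8}\leq\theta^{|J|}.\]
Taking for $g$ the sign of the function in (\ref{decay}) completes the proof.
\end{proof}

\section{Concluding remarks}

The five logics of \cite{YV} define the same classes, but at very different lengths. The doubly exponential normal forms of \PD{} and \PDv{} cannot be avoided for formulas of \PT, although they can be avoided for formulas of \Inql. So it is the interaction of the implication with the tensor that produces the second exponential. Dependence atoms play no role in this, since $\chi$ uses only the atoms $\dep(p)\equiv p\vee\neg p$.

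Two questions remain open. The first is whether the exponent $m^2$ in Theorem~\ref{main}(ii) can be lowered to $m$. The second is whether the sharing of subformulas in Theorem~\ref{main}(iv) is necessary. By Proposition~\ref{barrier}, ruling out length $2^{m^{O(1)}}$ there would give a superquasipolynomial formula lower bound for PSPACE.

\end{document}
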